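\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}

\title[On a congruence family of Banerjee and Smoot]{On a congruence family of Banerjee and Smoot:\\ A proof by residues on $\mathrm{X}_0(22)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Smoot recently proved that the $2$-elongated plane partition function $d_2(n)$ is divisible by $11^{\lceil \alpha/2\rceil}$ whenever $8n\equiv 1\pmod{11^\alpha}$. This family belongs to the genus $2$ curve $\mathrm{X}_0(22)$, and their proof requires a modular equation of degree $33$ and thousands of relations checked by machine. We give a short proof, based on the residue theorem, that needs no modular equation and no machine computation. The same argument establishes the two further families that they conjectured.
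\end{abstract}

\maketitle

\section{Introduction}

In their 1981 paper on partitions into distinct parts, Gordon and Hughes \cite{GH} treated the primes $5$ and $7$ and stopped short of $11$. The curve $\mathrm{X}_0(22)$ has genus $2$, and they expected the calculations to be prohibitive. Forty-five years later, Banerjee and Smoot \cite{BS} found a congruence family on this curve and proved it by a very large calculation. Here we show that the calculation can be avoided. Our proof can be checked by hand, and the genus plays no part in it.

\subsection{Background}

The model for such results is the set of congruences for the partition function modulo powers of $5$, $7$ and $11$, due to Ramanujan \cite{Ram}, Watson \cite{Watson} and Atkin \cite{Atkin}. In the classical proofs one writes the $U_\ell$ operator in an explicit basis of modular functions and bounds the valuations of its matrix entries.

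A second line of work uses the $\ell$-adic modular forms of Serre \cite{Serre} and Katz \cite{Katz}. It includes the stabilization theorems of Folsom, Kent and Ono \cite{FKO} and of Boylan and Webb \cite{BW}, Calegari's lectures \cite{Cal}, and Li's proof of the partition congruences modulo powers of $5$ \cite{Li}. Wang \cite{Wang} has recently developed a general theory of divisibility under $U_\ell$ for forms with eta-quotient multipliers, a class that contains the forms considered here. His estimates rest on Katz expansions and the canonical subgroup theorem.

The $2$-elongated plane partition diamonds of Andrews and Paule \cite{AP} are counted by
\[
\sum_{n\ge0}d_2(n)q^n=\frac{(q^2;q^2)_\infty^2}{(q;q)_\infty^7}.
\]
Our purpose is to give a new proof of the main result of \cite{BS}.

\begin{theorem}[Banerjee--Smoot]\label{main}
If $n$ and $\alpha$ are positive integers with $8n\equiv1\pmod{11^\alpha}$, then
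\[
d_2(n)\equiv0\pmod{11^{\lfloor(\alpha+1)/2\rfloor}}.
\]
\end{theorem}

With a change of parameters, the proof also settles both parts of \cite[Conjecture 6.1]{BS}. Define
\[
\sum_{n\ge0}p_{\kappa,a}(n)q^n:=\frac{(-q;q)_\infty^a}{(q;q)_\infty^{\kappa}},
\qquad\text{so that}\quad d_2=p_{5,2}.
\]

\begin{theorem}\label{conj}
Let $a\in\Z$, and suppose that either
\begin{enumerate}
\item $\kappa=1$, $|a|\le35$ and $a\equiv3,5,7\pmod{11}$, or
\item $\kappa=5$, $-44\le a\le39$ and $a\not\equiv1,3,5\pmod{11}$.
\end{enumerate}
Then $11^{\lceil\alpha/2\rceil}$ divides $p_{\kappa,a}(n)$ for all $\alpha\ge1$ and $n\ge0$ with $24n\equiv\kappa-a\pmod{11^\alpha}$.
\end{theorem}

\subsection{Residues and the idea of the proof}

Following Watson and Atkin, one encodes the relevant values of $d_2(n)$ in modular functions $L_\alpha$ on $\Gamma_0(22)$. Banerjee and Smoot carry out their induction on an expression for $L_\alpha$ in three explicit generators \cite[Theorem 1.2]{BS}. This takes a modular equation of degree $33$, $198$ fundamental relations, $6534$ initial cases, and the cancellation of an auxiliary denominator. We neither use nor rederive that expression.

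Instead we keep track of an exponent $m$ such that $11^m$ clears the $11$-adic denominators of a function at every cusp. The cusps $\frac12$ and $0$ have widths divisible by $11$, so they drop out of the residue theorem modulo $11$. It follows that a function with exponent $m$ is congruent to a form of weight $10m$ on $\Gamma_0(2)$. One application of $U_{11}$ raises $m$ by a bounded amount, while modulo $11$ it divides $m$ by about $11$. These two estimates drive the induction.

Several ingredients are borrowed. Extracting relations between coefficients from the constant term of a weight $2$ form is a classical device, used by Siegel \cite{Siegel}. It was applied to congruences in \cite{CKO,JMO}, and at level $2$ in \cite{Nech}. Lemmas \ref{res} and \ref{lift} are a dual version of Serre's trace argument for removing a prime from the level \cite[\S3]{Serre}, and the number $m'$ in Theorem \ref{contract} corresponds to his filtration bound for $U_\ell$ \cite[\S2.2]{Serre}. The final induction uses two lattices exchanged by two operators, as in \cite{Atkin} and \cite{Wang}. Wang's method is the closest to ours in shape. What we add is the observation that two elementary estimates can take the place of both the modular equation and the theory of overconvergent forms.

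\subsection{Outline}

Section \ref{spaces} introduces $L_\alpha$ and the spaces containing them, and describes these spaces modulo $11$. Section \ref{action} proves the two estimates. Theorem \ref{main} follows in Section \ref{proofmain}, and Theorem \ref{conj} in Section \ref{proofconj}.

\section{Function Spaces on $\mathrm{X}_0(22)$}\label{spaces}

We write $q=e^{2\pi i\tau}$ and $\eta(\tau)=q^{1/24}(q;q)_\infty$. A congruence with no stated modulus is taken modulo $11$. For modular forms it refers to the expansions at $\infty$, and $\CT$ denotes the constant term there.

\subsection{Construction of $L_\alpha$}

For integers $\kappa\ge0$ and $a$, put
\begin{gather*}
f(\tau):=\frac{\eta(2\tau)^a}{\eta(\tau)^{a+\kappa}}=\sum_{n\ge0}p_{\kappa,a}(n)q^{(24n+a-\kappa)/24},\qquad
\Phi_f(\tau):=\frac{f(\tau)}{f(121\tau)},\\
u:=5(\kappa-a),\qquad v:=5(2\kappa+a).
\end{gather*}
Theorem \ref{main} needs only two cases: $f=\eta(2\tau)^2/\eta(\tau)^7$, where $(\kappa,u,v)=(5,15,60)$, and $f=1$, where $(\kappa,u,v)=(0,0,0)$.

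Let $U$ send $\sum b(N)q^{N/24}$ to $\sum b(11N)q^{N/24}$. On series in integral powers of $q$ this is the usual operator $U_{11}$, and in general
\begin{equation}\label{pull}
U\bigl(F(\tau)G(11\tau)\bigr)=G\cdot UF.
\end{equation}
Set $U_fL:=U(\Phi_fL)$, so that $U_f=U$ when $f=1$. Define
\[
L_0:=1,\qquad L_{2\beta+1}:=U_fL_{2\beta},\qquad L_{2\beta+2}:=UL_{2\beta+1}\qquad(\beta\ge0).
\]

\begin{lemma}\label{coeff}
If $11^\beta$ divides every coefficient of $L_\alpha$, then $11^\beta\mid p_{\kappa,a}(n)$ whenever $24n\equiv\kappa-a\pmod{11^\alpha}$.
\end{lemma}

\begin{proof}
These values of $p_{\kappa,a}$ are the coefficients of $U^\alpha f$. By \eqref{pull} and induction, $U^\alpha f$ equals $f(\tau)L_\alpha$ for even $\alpha$ and $f(11\tau)L_\alpha$ for odd $\alpha$.
\end{proof}

\subsection{Expansions at the cusps}

By a \emph{form} we mean a modular form of even weight on some $\Gamma_0(N)$ that is holomorphic on the upper half-plane and meromorphic at the cusps. A \emph{function} is a form of weight $0$. Let $F$ have weight $w$, and let $\gamma\in\mathrm{SL}_2(\Z)$ have bottom row $(c,d)$. The expansion of $F$ at the cusp $\gamma\infty$ is the Fourier series of $(c\tau+d)^{-w}F(\gamma\tau)$ in fractional powers of $q$. Another choice of $\gamma$ giving an equivalent cusp multiplies the coefficients by roots of unity and preserves the constant term.

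The class of a cusp under $\Gamma_0(22)$ is determined by $\gcd(c,22)$. The four classes are
\[
\infty,\quad \tfrac1{11},\quad \tfrac12,\quad 0,\qquad\text{of widths}\qquad 1,\quad 2,\quad 11,\quad 22.
\]

Let $R$ be the ring of all algebraic integers with $2$ inverted, and note that $11R\cap\Z=11\Z$. We call a form \emph{integral} if its expansions at all cusps have coefficients in $R$. A \emph{unit series} is an invertible element of $R[[q^{1/N}]]$ for some $N$.

With $E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n$, define
\[
A:=2E_2(2\tau)-E_2(\tau),\qquad
B:=\frac{\eta(2\tau)^{16}}{\eta(\tau)^8},\qquad
C:=\frac{\eta(\tau)^{16}}{\eta(2\tau)^8},\qquad
E:=\frac{\eta(\tau)^{22}}{\eta(11\tau)^2}.
\]
A \emph{monomial} is a product $A^iB^jC^k$ with $i,j,k\in\Z$ and $i\ge0$.

\begin{lemma}\label{cusps}
\leavevmode
\begin{enumerate}
\item The monomial $A^iB^jC^k$ is an integral form of weight $2i+4j+4k$ on $\Gamma_0(2)$. Its expansion at $\infty$ lies in $q^j(1+q\Z[[q]])$, and its expansion at $\frac1{11}$ is $O(q^{k/2})$.
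\item $E$ is a form of weight $10$ on $\Gamma_0(11)$, and $E\in1+11q\Z[[q]]$. Its expansion at a cusp is a unit series if $11\mid c$, and is $11$ times a power of $q$ times a unit series otherwise. In particular, $11/E$ is integral.
\item $\Phi_f$ is a function on $\Gamma_0(242)$, and $11^\kappa\Phi_f$ is integral. At $\infty$ we have $\Phi_f\in q^u\Z[[q]]$ and $\Phi_f\equiv B^uC^v$. At a cusp with $c=121$, its expansion is $O(q^{v/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $A$ is the weight $2$ Eisenstein series on $\Gamma_0(2)$. It is integral because $\tau^{-2}A(-1/\tau)=-\frac12A(\tau/2)$.

For the others we use the standard criterion \cite[Theorem 1.64]{Ono}. It says that $\prod_{\delta\mid N}\eta(\delta\tau)^{r_\delta}$ is a form on $\Gamma_0(N)$ if its weight $\frac12\sum r_\delta$ is an even integer, $24$ divides both $\sum\delta r_\delta$ and $\sum(N/\delta)r_\delta$, and $\prod\delta^{r_\delta}$ is a rational square. This gives the stated levels. The assertions at $\infty$ follow from the product for $\eta$ and $(1-x)^{11}\equiv1-x^{11}$. In particular, $\Phi_f\equiv f^{-120}=B^uC^v$.

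Now let $N\ge1$ and $g=\gcd(c,N)$. Write
$\left(\begin{smallmatrix}N&0\\0&1\end{smallmatrix}\right)\gamma=\gamma'\left(\begin{smallmatrix}g&b\\0&N/g\end{smallmatrix}\right)$
with $\gamma'\in\mathrm{SL}_2(\Z)$ and $b\in\Z$. The transformation law of $\eta$ under $\gamma'$ gives
\[
(c\tau+d)^{-1/2}\eta(N\gamma\tau)=\sqrt{g/N}\;q^{g^2/(24N)}\times(\text{a unit series}).
\]
For $B$ and $C$, the constants $\sqrt{g/N}$ are units of $R$, and for odd $c$ the leading exponents are $0$ and $\frac12$ respectively. For $E$, the constants multiply to $11/\gcd(c,11)$, and the leading exponent is $0$ when $11\mid c$. For $\Phi_f$, they multiply to $11^{-\kappa}\gcd(c,121)^{\kappa/2}$, and for $c=121$ the leading exponent is $\frac1{24}\bigl(120(a+\kappa)-60a\bigr)=v/2$.
\end{proof}

\subsection{The spaces $\cH_m(s,t)$ modulo $11$}

For integers $m\ge0$, $s$ and $t$, let $\cH_m(s,t)$ be the additive group of functions $L$ on $\Gamma_0(22)$ such that
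\begin{enumerate}
\item[(H1)] the expansion of $L$ at $\infty$ lies in $q^s\Z[[q]]$;
\item[(H2)] the expansion of $L$ at $\frac1{11}$ is $O(q^{t/2})$;
\item[(H3)] $11^mL$ is integral.
\end{enumerate}
The orders of the poles at $0$ and $\frac12$ are unrestricted. The group grows when $m$ increases or when $s$ or $t$ decreases. Directly from the definition,
\begin{equation}\label{divide}
L\in\cH_m(s,t)\ \text{ and }\ L\equiv0\quad\Longrightarrow\quad L\in11\,\cH_{m+1}(s,t).
\end{equation}

The next lemma is the key step.

\begin{lemma}\label{res}
Let $L\in\cH_m(s,t)$. Let $h=A^iB^jC^k$ be a monomial with $k+t>0$ and of weight $2-10\mu$, where $\mu\ge m$ is an integer. Then $\CT(Lh)\equiv0$.
\end{lemma}

\begin{proof}
The form $LE^\mu h$ has weight $2$ on $\Gamma_0(22)$, so $LE^\mu h\,d\tau$ is a differential on $\mathrm{X}_0(22)$ with poles only at the cusps. Let $b_x$ be the constant term of $LE^\mu h$ at the cusp $x$. The residue at $x$ is $b_x/(2\pi\sqrt{-1})$ times the width of $x$, so the residue theorem gives
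\[
b_\infty+2b_{1/11}+11b_{1/2}+22b_0=0.
\]
By Lemma \ref{cusps}, the expansion at $\frac1{11}$ is $O(q^{(k+t)/2})$, so $b_{1/11}=0$. At $\frac12$ and $0$, each of $11^\mu L$, $(E/11)^\mu$ and $h$ has coefficients in $R$, so $b_{1/2},b_0\in R$. Hence $b_\infty\in11R\cap\Z=11\Z$. Finally, $b_\infty\equiv\CT(Lh)$ because $E\equiv1$.
\end{proof}

These congruences characterize the reduction of $\cH_m(s,t)$.

\begin{lemma}\label{lift}
Let $m\ge0$ and $F\in q^s\Z[[q]]$. Suppose that $\CT(Fh)\equiv0$ for every monomial $h=A^iB^jC^k$ of weight $2-10m$ with $k+t>0$. Then $F\equiv G$ for some $G\in\cH_m(s,t)$. If $s+t>5m/2$, one may take $G=0$.
\end{lemma}

\begin{proof}
Write $10m=4e+2\varepsilon$ with $e\in\Z$ and $\varepsilon\in\{0,1\}$. By Lemma \ref{cusps}, the functions
\[
A^\varepsilon B^nC^{e-n}E^{-m}=q^n+\cdots\qquad(s\le n\le e-t)
\]
lie in $\cH_m(s,t)$. Choose an integer combination $G$ of them such that $F-G$ has no term $q^n$ with $n\le e-t$. If $s+t>5m/2$, the list is empty and $G=0$.

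Suppose that $F-G\equiv bq^n+\cdots$ with $b\not\equiv0$. Then $n-e+t>0$, and
\[
h=A^{1-\varepsilon}B^{-n}C^{n-e}=q^{-n}+\cdots
\]
has weight $2-10m$. The hypothesis and Lemma \ref{res} give $b\equiv\CT(Fh)-\CT(Gh)\equiv0$, a contradiction.
\end{proof}

\section{Action of the $U_f$ Operators}\label{action}

Given $f$, $s$ and $t$, put
\begin{equation}\label{primes}
s':=\left\lceil\frac{s+u}{11}\right\rceil,\qquad t':=\left\lceil\frac{t+v}{11}\right\rceil.
\end{equation}
We first show that $U_f$ increases $m$ by a bounded amount.

\begin{lemma}\label{growth}
We have $U_f\,\cH_m(s,t)\subseteq\cH_{m+\kappa+1}(s',t')$.
\end{lemma}

\begin{proof}
Let $L\in\cH_m(s,t)$ and $F=\Phi_fL$. By Lemma \ref{cusps}, $F$ is a function on $\Gamma_0(242)$, it lies in $q^{s+u}\Z[[q]]$, and $11^{m+\kappa}F$ is integral. Thus $UF\in q^{s'}\Z[[q]]$, which is (H1). Moreover,
\[
11\,(UF)(\tau)=\sum_{r=0}^{10}F\Bigl(\frac{\tau+r}{11}\Bigr).
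\]
Now $F(\tau/11)$ is invariant under the subgroup of $\Gamma_0(22)$ in which $11$ divides the upper right entry. The translations by $0,\dots,10$ represent the cosets of this subgroup, so $UF$ is invariant under $\Gamma_0(22)$.

For $\gamma\in\mathrm{SL}_2(\Z)$, write $\left(\begin{smallmatrix}1&r\\0&11\end{smallmatrix}\right)\gamma=\gamma_r\delta_r$, where $\gamma_r\in\mathrm{SL}_2(\Z)$ and $\delta_r$ is an upper triangular integer matrix with positive diagonal. Then
\[
11\,(UF)(\gamma\tau)=\sum_{r=0}^{10}(F\circ\gamma_r)(\delta_r\tau).
\]
Substituting $\delta_r\tau$ for $\tau$ in a Fourier series only rescales the exponents and multiplies the coefficients by roots of unity. Hence $UF$ is meromorphic at the cusps and $11^{m+\kappa+1}UF$ is integral, which is (H3).

For (H2), take $\gamma=\left(\begin{smallmatrix}1&0\\11&1\end{smallmatrix}\right)$. The first column of $\gamma_r\delta_r$ has the coprime entries $1+11r$ and $121$. So it is also the first column of $\gamma_r$, and $\delta_r\tau=(\tau+r')/11$ for an integer $r'$. The cusp $\gamma_r\infty$ has $c=121$ and is $\Gamma_0(22)$-equivalent to $\frac1{11}$. Therefore $F\circ\gamma_r=O(q^{(t+v)/2})$, and $(UF)\circ\gamma=O(q^{(t+v)/22})$. As $\frac1{11}$ has width $2$, the last series has exponents in $\frac12\Z$, so it is $O(q^{t'/2})$.
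\end{proof}

Modulo $11$ much more is true.

\begin{theorem}\label{contract}
Let $m':=\lceil(m+6\kappa+2)/11\rceil$. Then
\[
U_f\,\cH_m(s,t)\subseteq\cH_{m'}(s',t')+11\,\cH_{m+\kappa+2}(s',t').
\]
If $s'+t'>5m'/2$, the first summand may be omitted.
\end{theorem}

\begin{proof}
Let $L\in\cH_m(s,t)$, and let $h=A^iB^jC^k$ be a monomial of weight $2-10m'$ with $k+t'>0$. By \eqref{pull} and Lemma \ref{cusps},
\[
\CT(h\cdot U_fL)=\CT\bigl(h(11\tau)\,\Phi_fL\bigr)\equiv\CT\bigl(L\cdot B^uC^vh^{11}\bigr).
\]
The monomial $B^uC^vh^{11}$ has weight $60\kappa+22-110m'=2-10\mu$, where $\mu=11m'-6\kappa-2\ge m$. Its exponent of $C$ is $v+11k$, and
\[
v+11k+t\ge t+v-11(t'-1)>0.
\]
Lemma \ref{res} therefore gives $\CT(h\cdot U_fL)\equiv0$.

By Lemma \ref{lift}, $U_fL\equiv G$ for some $G\in\cH_{m'}(s',t')$, with $G=0$ if $s'+t'>5m'/2$. Since $m'\le m+\kappa+1$, Lemma \ref{growth} shows that $U_fL-G\in\cH_{m+\kappa+1}(s',t')$. Now apply \eqref{divide}.
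\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(\kappa,a)=(5,2)$ and $(s,t)=(0,0)$. Then $(u,v)=(15,60)$ and $(s',t')=(2,6)$. Write
\[
\cX_m:=\cH_m(s,t),\qquad \cY_m:=\cH_m(s',t').
\]
We apply Theorem \ref{contract} three times.

For $m=1$ we have $m'=3$ and $s'+t'=8>15/2$. Hence
\begin{equation}\label{I1}
U_f\,\cX_1\subseteq11\,\cY_8.
\end{equation}
For $m=9n+1$ with $n\ge1$ we have $m'\le n+3\le9n-1$. Hence
\begin{equation}\label{I2}
U_f\,\cX_{9n+1}\subseteq\cY_{9(n-1)+8}+11\,\cY_{9n+8}\qquad(n\ge1).
\end{equation}
Lastly, apply the theorem to the operator $U$, for which $\kappa=u=v=0$, acting on $\cY_{9n+8}$. Here $m'=\lceil(9n+10)/11\rceil\le9n+1$, and the new orders satisfy $\lceil s'/11\rceil\ge s$ and $\lceil t'/11\rceil\ge t$. Hence
\begin{equation}\label{I3}
U\,\cY_{9n+8}\subseteq\cX_{9n+1}+11\,\cX_{9(n+1)+1}\qquad(n\ge0).
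\end{equation}

Form the groups of finite sums
\[
\cX:=\sum_{n\ge0}11^n\,\cX_{9n+1},\qquad \cY:=\sum_{n\ge0}11^n\,\cY_{9n+8}.
\]
By \eqref{I1}--\eqref{I3},
\[
U_f\,\cX\subseteq11\,\cY\qquad\text{and}\qquad U\,\cY\subseteq\cX.
\]
Since $L_0=1\in\cX$, induction gives $L_{2\beta-1}\in11^\beta\cY$ and $L_{2\beta}\in11^\beta\cX$ for all $\beta\ge1$. Elements of $\cX$ and $\cY$ have integer coefficients at $\infty$, so $11^{\lfloor(\alpha+1)/2\rfloor}$ divides every coefficient of $L_\alpha$. The condition $24n\equiv3\pmod{11^\alpha}$ is equivalent to $8n\equiv1\pmod{11^\alpha}$, and Lemma \ref{coeff} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{conj}}\label{proofconj}

\begin{proof}[Proof of Theorem \ref{conj}]
We shall find $s,t\le0$ such that the numbers \eqref{primes} satisfy
\begin{equation}\label{need}
\Bigl\lceil\frac{s'}{11}\Bigr\rceil\ge s,\qquad
\Bigl\lceil\frac{t'}{11}\Bigr\rceil\ge t,\qquad
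s'+t'\ge\begin{cases}3&\text{if }\kappa=1,\\ 8&\text{if }\kappa=5.\end{cases}
\end{equation}
This suffices. Indeed, for $m=1$ we have $m'=1$ if $\kappa=1$ and $m'=3$ if $\kappa=5$, so the last inequality gives \eqref{I1}. The inclusion \eqref{I2} needs only $\kappa\le5$, and the first two inequalities give \eqref{I3}. As $s,t\le0$, we have $1\in\cX_1$. The induction of Section \ref{proofmain} and Lemma \ref{coeff} then apply unchanged.

In the stated ranges of $a$, both $u$ and $v$ are multiples of $5$ and are at least $-170$. Put $s=0$ if $u\ge-120$, and $s=-1$ otherwise. In both cases
\[
\lceil s'/11\rceil=\lceil(s+u)/121\rceil\ge s.
\]
No multiple of $5$ strictly between $-175$ and $-120$ is congruent to $1$ modulo $11$, so in both cases $s'=\lceil u/11\rceil$ as well. Define $t$ from $v$ in the same way. Then $\lceil t'/11\rceil\ge t$ and $t'=\lceil v/11\rceil$.

Let $\rho\in\{0,\dots,10\}$ be the residue of $-u=5(a-\kappa)$ modulo $11$. Since $11s'=u+\rho$ and $u+v=15\kappa$,
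\[
s'+t'=\left\lceil\frac{15\kappa+\rho}{11}\right\rceil.
\]
If $\kappa=1$, the classes $a\equiv3,5,7$ give $\rho=10,9,8$, so $s'+t'=3$. If $\kappa=5$, the values $\rho=0,1,2$ come exactly from the excluded classes $a\equiv5,3,1$. Thus $\rho\ge3$ and $s'+t'=8$. This proves \eqref{need}.
\end{proof}

\section{Conclusion}

The proof never describes the function field of $\mathrm{X}_0(22)$, and this is why the genus causes no trouble. The curve enters through its cusps and their widths. Once Theorem \ref{contract} is known, the congruences for $d_2(n)$ depend on two close inequalities. The inequality $2+6>15/2$ produces the factor $11$ in \eqref{I1}. The inequality $8+2\le11$ returns $\cY_8$ to $\cX_1$ modulo $11$ in \eqref{I3}, so that the factor is gained again at every second step.

\end{document}
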